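# A One-Page Proof that Minimal Perfect Hashing Is Optimal for Value-Dynamic Retrieval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kuszmaul, Liang and Zhou proved that storing updatable $b$-bit values for $n$ fixed keys from a universe of size $U$ requires $nb+n\log e-o(n)$ bits when $b=\omega(1)$ and $U=\omega(n)$. We give a proof in three short steps: Fano's inequality, Jensen's inequality and the chain rule. It uses only legal updates and has no case analysis, batching or encoding protocol. It also improves the error term from $O(n\sqrt{(\log b)/b})$ to $O(n(\log b)/b)$. The same three steps prove the optimal space lower bound for dynamic filters.

## 1. Introduction

Logarithms are binary. A *value-dynamic retrieval structure* is built from a set $S\subseteq[U]$ of $n$ keys and a function $f:S\to[2^b]$. For $x\in S$, Query$(x)$ returns $f(x)$ and Update$(x,v)$ sets $f(x)$ to $v$. A query outside $S$ may return anything, and nothing is guaranteed after an update outside $S$.

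Operations see only their arguments and the memory state, a string of $M$ bits. Running time is unrestricted. We write $D(x)\in[2^b]$ for the answer to Query$(x)$ in state $D$, fixed arbitrarily if it is undefined. This is the model of [HKLZ26]. We take the structure to be deterministic and treat randomization after the proof.

### Previous results

An array indexed by a minimal perfect hash function uses $nb+n\log e+o(n)+O(\log\log U)$ bits [Meh82, FK84, HT01]. Kuszmaul and Walzer [KW24] proved that $M\ge nb+\Omega(n)$. They also showed that, for constant $b$, perfect hashing can be beaten by $\Omega(n/2^b)$ bits.

Hu, Kuszmaul, Liang and Zhou [HKLZ26, Theorem 4.1] proved the sharp bound $M\ge nb+n\log e-o(n)$ for $b=\omega(1)$ and $U=\omega(n)$. Their Theorem 5.1 gives the explicit error term $O(n\sqrt{(\log b)/b})+o(n)$. To my knowledge, theirs is the only previous proof.

### What is new

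The main contribution is a simpler proof of their theorem, in the following stronger form.

**Theorem 1.** *Let $U\ge n\ge1$, $b\ge1$ and $k=\lceil 3n/b\rceil$. Every value-dynamic retrieval structure satisfies*

$$M\ \ge\ nb+\log\frac{\binom Un}{(U/n)^n}-\log\binom{n+k}{k}. \tag{1}$$

*Consequently, for $n,b\ge2$ and $U\ge 2n$,*

$$M\ \ge\ nb+n\log e-O\!\left(\frac{n\log b}{b}+\frac{n^2}{U}+\log n\right). \tag{2}$$

*In particular, $M\ge nb+n\log e-o(n)$ whenever $b=\omega(1)$ and $U=\omega(n)$.*

The middle term of (1) is exactly the classical counting bound for minimal perfect hashing.

We keep two ideas from [HKLZ26]: the keys are revealed in random order, and a nearly full memory cannot take in new values without losing old ones. Their proof *updates a candidate for the next key* and checks whether the known keys survive. Such updates may be illegal, and a single one writes too few bits to force any loss. The proof therefore works with batches of keys, defines consistent and deceptive sets, gives two protocols according to whether a deceptive set exists, and balances two parameters.

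We reverse the roles: we *update the known keys and only query the next one*. These updates are legal and their effect accumulates, so no batches are needed. We measure the effect on a *decoy*, a second key set sampled from those that could have produced the same memory state. This replaces the deceptive sets and the case distinction. Sampling a conditionally independent copy is a standard device in information theory, familiar from the work of Zhang and Yeung [ZY98].

Section 2 contains the whole proof. Section 3 gives two further results that it does not depend on. One is the filter lower bound of [KLZ25], which answers the question in [HKLZ26] of whether one approach captures both bounds. The other is a short proof of the partially dynamic lower bound of [HKLZ26].

## 2. Proof of Theorem 1

We use basic properties of entropy and Fano's inequality [CT06, Chapter 2]: if $V,V'$ take values in $[2^b]$, then $H(V\mid V')\le 1+b\Pr[V\ne V']$.

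Since $\binom Un\le(eU/n)^n$, the right side of (1) is less than $nb+2n$. So we may assume $M\le nb+2n$.

**The experiment.**

- Choose $(S,f)$ uniformly at random and let $D$ be the state built from it. Let $X=(X_1,\dots,X_n)$ list $S$ in uniformly random order.
- Choose fresh independent uniform values $Z=(Z_1,\dots,Z_n)$. Let $D_i$ be the state obtained from $D$ by Update$(X_1,Z_1),\dots,$ Update$(X_i,Z_i)$.
- Using fresh randomness, draw the decoy $Y=(Y_1,\dots,Y_n)$ from the conditional distribution of $X$ given $D$. Let $W=(D(Y_1),\dots,D(Y_n))$.

The pairs $(D,X)$ and $(f,X)$ determine each other, and $(D,Y)$ has the same distribution as $(D,X)$. Hence

$$H(D,X)=nb+\log\left(n!\binom Un\right),\qquad H(W\mid Y)=nb. \tag{3}$$

For $0\le i<n$, let

$$p_i=\Pr[D_i(Y_j)=D(Y_j)]$$

be the probability that a decoy key keeps its value through $i$ updates. This does not depend on $j$, because given $D$ the keys $Y_j$ are identically distributed and independent of $D_i$. For the perfect-hashing solution with large $b$, we have $p_i\approx1-i/n$. The first step shows that $p_i$ is never much larger.

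**Step 1: Writing $i$ values destroys about $i$ decoy values.**

Together, $D_i$ and $X$ determine $Z_1,\dots,Z_i$, which are independent of $(D,X,Y)$. Thus $H(D_i\mid W,Y)\ge H(D_i\mid D,X,Y)\ge ib$. By (3) and Fano's inequality,

$$
\begin{aligned}
nb+ib\ &\le\ H(W,D_i\mid Y)\\
&\le\ H(D_i)+\sum_{j=1}^n H\big(D(Y_j)\,\big|\,D_i(Y_j)\big)\\
&\le\ M+n+nb(1-p_i).
\end{aligned}
$$

Since $M\le nb+2n$, this gives

$$p_i\le\frac{n-i+k}{n}. \tag{4}$$

**Step 2: The next real key always keeps its value, which is informative.**

Let $P$ be the distribution of $(D,D_i,X_{i+1})$ and $Q$ that of $(D,D_i,Y_{i+1})$. By the choice of $Y$,

$$P(d,d',x)=P(d,d')\,P(x\mid d,d'),\qquad Q(d,d',x)=P(d,d')\,P(x\mid d).$$

The key $X_{i+1}$ has not been updated, so every triple in the support of $P$ satisfies $d'(x)=d(x)$. Under $Q$, this event has probability $p_i$. By Jensen's inequality,

$$H(X_{i+1}\mid D,D_i)-H(X_{i+1}\mid D)=\mathbb E_P\log\frac QP\le\log Q(\operatorname{supp}P)\le\log p_i. \tag{5}$$

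In particular, $H(X_{i+1}\mid D,D_i)\le\log(Up_i)$.

**Step 3: Sum over the keys.**

The values $Z$ are independent of $(D,X)$, and $D_i$ is a function of $(D,X_1,\dots,X_i,Z)$. The chain rule, (5) and (4) give

$$
\begin{aligned}
H(D,X)=H(D,X\mid Z)\ &\le\ M+\sum_{i=0}^{n-1}H(X_{i+1}\mid D,D_i)\\
&\le\ M+\sum_{i=0}^{n-1}\log\frac{U(n-i+k)}{n}\\
&=\ M+n\log\frac Un+\log\left(n!\binom{n+k}{k}\right).
\end{aligned}
$$

Comparing with (3) proves (1).

To obtain (2), note that by Stirling's formula the middle term of (1) is

$$\log\frac{n^n}{n!}+\sum_{i=0}^{n-1}\log\Big(1-\frac iU\Big)=n\log e-O\Big(\log n+\frac{n^2}U\Big).$$

Also $\log\binom{n+k}k\le k\log\big(e(1+n/k)\big)=O(n(\log b)/b+\log n)$, because $k\le 3n/b+1$ and $n/k\le\min(b,n)$. ∎

**Randomization and variable-length memory.** Suppose the structure has a free random tape and, for each input, is correct on all legal operation sequences with probability at least $\gamma$. Fix a tape that works for at least a $\gamma$ fraction of the inputs, and draw $(S,f)$ uniformly from those inputs.

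The input distribution entered the proof only through (3). Now $H(D,X)$ decreases by at most $\log(1/\gamma)$. The same holds for $H(W\mid Y)=H(D,X)-H(X)$, since $H(X)$ cannot increase. Theorem 1 therefore holds with $M+\log(1/\gamma)$ in place of $M$. The failure probability $1/2$ allowed in [HKLZ26] thus costs one bit. Allowing states of *at most* $M$ bits costs one more.

## 3. Two further lower bounds

### 3.1 Dynamic filters

A *dynamic filter* maintains a set of at most $n$ keys from $[U]$ under insertions of non-members and deletions of members. It has $M$ bits of memory and a free random tape $\rho$. Members are always accepted. After any fixed legal operation sequence, each non-member is accepted with probability at most $\varepsilon$.

Kuszmaul, Liang and Zhou [KLZ25] proved the following for filters that support $\omega(n)$ insertions and deletions. The proof below needs only $3n$. Chen, Shen and Yu [CSY26] use a similar replacement experiment, and the conditional distribution of the key set given the state, to prove a linear static–dynamic separation for fixed $\varepsilon$.

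**Theorem 2.** *If $\varepsilon=o(1)$ and $U=\omega(n/\varepsilon)$, every dynamic filter that supports $3n$ insertions and deletions has $M\ge n\log(1/\varepsilon)+n\log e-o(n)$.*

*Proof.* Put $\beta=-\log(\varepsilon+n/U)=\log(1/\varepsilon)-o(1)$ and $k=\lceil6n/\beta\rceil$. We may assume $\beta>0$, $U\ge4n$ and $M\le n\beta+2n$.

Let $(X_1,\dots,X_n,Z_1,\dots,Z_n)$ be a uniform sequence of distinct keys, independent of $\rho$. Insert the keys of $X$ in increasing order to obtain the state $D=D_0$. Obtain $D_i$ from $D_{i-1}$ by deleting $X_i$ and inserting $Z_i$. Let $A_i$ be the set of keys accepted in state $D_i$ with tape $\rho$. Then

$$\mathbb E|A_i|\le n+\varepsilon U=2^{-\beta}U.$$

Draw $Y$ afresh from the conditional distribution of $X$ given $(D,\rho)$. Put $p_i=\Pr[Y_j\in A_i]$, which again does not depend on $j$.

*Step 1.* In place of Fano's inequality, we use that every random key $K$ satisfies

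$$H(K\mid A_i)\le\log(2U)-\beta\Pr[K\in A_i]. \tag{6}$$

To see this, give keys in $A_i$ weight $w=2^\beta$ and all other keys weight $w=1$. The total weight $N$ has $\mathbb EN\le2U$. Gibbs' inequality gives $H(K\mid A_i)\le\mathbb E\log(N/w(K))$, and Jensen's inequality then gives (6).

Given $(X,\rho)$, the decoy $Y$ is independent of $Z$. Therefore

$$H(Y,Z_{\le i}\mid\rho)\ge H(Y\mid\rho)+H(Z_{\le i}\mid X,Y,\rho)=H(X,Z_{\le i})\ge(n+i)\log(U/2).$$

On the other hand, $Z_1,\dots,Z_i\in A_i$. Revealing $D_i$ and applying (6) to each of the $n+i$ keys gives

$$H(Y,Z_{\le i}\mid\rho)\le M+(n+i)\log(2U)-\beta(np_i+i).$$

So $\beta(np_i+i)\le M+4n\le n\beta+6n$, which gives $p_i\le(n-i+k)/n$.

*Step 2.* We always have $X_{i+1}\in A_i$, whereas $Y_{i+1}\in A_i$ has probability $p_i$. The computation (5), with $(D,\rho)$ in place of $D$, gives

$$H(X_{i+1}\mid D,D_i,\rho)\le H(X_{i+1}\mid D,\rho)+\log p_i\le\log(2^{-\beta}Up_i).$$

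The last inequality uses $X_{i+1}\in A_0$ and $\mathbb E\log|A_0|\le\log(2^{-\beta}U)$.

*Step 3.* By the chain rule,

$$\log\left(n!\binom{U-n}{n}\right)=H(D,X\mid Z,\rho)\le M-n\beta+n\log\frac Un+\log\left(n!\binom{n+k}k\right).$$

Since $U=\omega(n)$ and $k=o(n)$, this yields $M\ge n\beta+n\log e-o(n)$. ∎

### 3.2 Partially value-dynamic retrieval

Here the input also splits $S$ into a set $B$ of $s$ dynamic keys and a set $T$ of $n-s$ static keys. Only keys in $B$ may be updated. Theorem 6.1 of [HKLZ26] shows, by a protocol with three cases, that $M\ge nb+\Omega(s\log(n/s))$ when $U\ge2n$ and $n/s$ exceeds a large constant. Comparing the states before and after legal updates proves this directly.

**Theorem 3.** *If $U\ge2n$ and $b\ge1$, then $M\ge nb+\frac13\left(\log\binom ns-2s\right)$.*

*Proof.* Let $R=M-nb$, and build $D$ from a uniform input $(B,T,f)$. Let $Z_1,\dots,Z_s$ be independent uniform nonzero residues modulo $2^b$. Obtain $D'$ by updating, for each $j$ in turn, the $j$-th smallest key $x$ of $B$ to $D(x)+Z_j$ modulo $2^b$. Write $J=(D,D')$.

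Since $B=\{x\in S:D(x)\ne D'(x)\}$,

$$\log\binom ns=H(B\mid S)=I(J;B\mid S)\le I(J;B,T)=I(J;T)+I(J;B\mid T).$$

The pair $J$ is a function of $(D,B,Z)$, and $Z$ is independent of the input. Hence

$$I(J;T)\le I(D,B;T)=I(B;T)+H(D\mid B)-H(D\mid B,T)\le s+R.$$

Here we used $H(D\mid B,T)=nb$ and $I(B;T)=\log\big(\binom Us/\binom{U-n+s}s\big)\le s$, which holds because $U\ge 2n$.

Given $T$, each of $D$ and $D'$ determines the static values, so $H(J\mid T)\le2M-(n-s)b$. Given $(B,T)$, the pair $J$ determines $f$ and $Z$, so $H(J\mid B,T)\ge nb+s(b-1)$. Thus $I(J;B\mid T)\le2R+s$. Altogether, $\log\binom ns\le3R+2s$. ∎

For randomized structures with success probability $\gamma$, fix the tape as in Section 2. Each conditional entropy of the input used above decreases by at most $\log(1/\gamma)$, so the bound weakens by $O(\log(1/\gamma))$ bits.

## 4. An open question

For constant $b$, Theorem 1 shows that at most $O((\log b)/b)$ bits per key can be saved over minimal perfect hashing. The construction of [KW24] saves $\Omega(2^{-b})$ bits per key. The true rate remains open.
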